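# Dual-unitary circuits can entangle every local operator at a linear rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a translation invariant, time-periodic, nearest-neighbour quantum circuit in which the operator entanglement of every traceless local operator grows linearly in time. This holds for every Rényi index and at every cut inside the light cone. As a consequence, for almost every gate of the same local dimension, the exact bond dimension of every traceless local operator grows exponentially.

**Contents.** 1. Introduction · 2. Preliminaries · 3. Separation by tensor powers · 4. Linear growth of operator entanglement · 5. Variants and applications

## 1. Introduction

An evolving local observable on a spin chain can be stored as a matrix product operator, at a cost governed by its operator entanglement. On numerical grounds, Prosen–Žnidarič [PZ] and Prosen–Pižorn [PP] proposed that for chaotic dynamics this cost is exponential in time and the entanglement grows linearly. Linear growth has since become a standard criterion for many-body chaos. It is supported by a coarse-grained theory for random circuits [JHN].

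The closest result for deterministic systems is due to Bertini–Kos–Prosen [BKP2] and concerns dual-unitary circuits [BKP1, BCP]. Under a spectral hypothesis checked numerically, they computed the entanglement when one edge of the light cone is sent to infinity first. They conjectured linear growth in the actual long-time limit. The obstacle is that the relevant transfer operator has width of order $t$ and is applied only of order $t$ times. Information on leading eigenvectors at each fixed width, as in [FB, CK], gives no rate that is uniform in the width. We know of no translation invariant, time-periodic local dynamics for which linear growth had been proved for all local operators. This paper provides one.

Put a copy of $\mathbb C^d$ at each site of $\mathbb Z$ and fix a gate $U\in\mathrm U(d^2)$. The layer $\mathbb U_t$ applies $U$ to all pairs $(j,j+1)$ with $j\equiv t-1 \pmod 2$. For a local operator $O$, let
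$$O(t)=\mathbb U_t\cdots\mathbb U_1\,O\,\mathbb U_1^*\cdots\mathbb U_t^* .$$
Normalize $O$ by $\operatorname{tr}(O^*O)=1$, where $\operatorname{tr}$ is the normalized trace. Then $O(t)$ is a unit vector in the tensor product of the operator spaces of the sites $<y$ and of the sites $\ge y$. We write $\lambda_1\ge\lambda_2\ge\cdots$ for its squared Schmidt coefficients. The *operator entanglement entropies* at the cut $y$ are the Rényi entropies of $(\lambda_k)_k$.

**Theorem 1.1** (Theorem 4.5, Corollary 5.1). *Let $d=3^{12}$. There are a dual-unitary gate $U\in\mathrm U(d^2)$ and a constant $c>0$ with the following property. For each $r\geq1$ there are $c_r,C_r>0$ such that every normalized traceless $O$ supported on the sites $0,\dots,2r-1$ satisfies*
$$\sum_{k\le e^{c\ell}}\lambda_k\le C_re^{-c_r\ell}\qquad\text{whenever }\ell:=t-|y|\ge0 .$$
*In particular, all Rényi entropies grow linearly in $\ell$, and the von Neumann entropy is at least $(c-o(1))\ell$.*

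The gate is an explicit permutation matrix composed with a generic one-site unitary. For the Schmidt rank, a single example implies the generic statement.

**Theorem 1.2** (Theorem 5.2). *Let $d=3^{12}$. For Haar almost every $U\in\mathrm U(d^2)$ and every non-zero traceless local operator $O$, the Schmidt rank of $O(t)$ at the cut $y$ exceeds $e^{c(t-|y|)}$ once $t-|y|$ is large enough.*

Our gate is designed for the proof. We do not obtain the slopes conjectured in [BKP2], nor entropy growth for generic gates on qubits.

The method comes from Kitamura's construction of outer actions of discrete quantum groups [Ki]. There, one first shows that the tensor powers of a finite dimensional biunitary are sufficiently faithful, by generating the quantum group from simpler pieces. The Perron–Frobenius theorem of Evans–Høegh-Krohn [EH] then makes the associated channels converge to the trace. A rectangle of dual-unitary gates is such a tensor power, and these channels are its light-cone transfer operators.

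We use this scheme once in each direction of the rectangle. In one direction it applies as it stands. In the other we need a version that is uniform in the width. To get it, we build into the gate two symmetry groups of order three. They generate a free product whose action on $m$ sites is almost free on a ball of radius proportional to $m$. Kesten's theorem [Ke] then gives the uniform rate. Obtaining large girth from congruences goes back to Margulis [Ma], and using girth to flatten a distribution is the first step in Bourgain–Gamburd [BG].

Section 2 reduces the problem to a channel. Section 3 defines the gate and proves the two faithfulness statements. Section 4 contains the main estimate, and Section 5 draws the consequences.

## 2. Preliminaries

We use the following conventions.

- Hilbert spaces called $\mathcal H$ or $\mathcal V$ are finite dimensional. We write $\operatorname{tr}_{\mathcal H}$ for the normalized partial trace over a tensor factor $\mathcal H$, regarded as a conditional expectation.
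- $\mathcal L(\mathcal H)$ is $\mathcal B(\mathcal H)$ with the inner product $\operatorname{tr}(z^*z')$ and norm $\|\cdot\|_2$. For a unitary $g$, we write $\hat g$ for the unitary $z\mapsto gzg^*$ on $\mathcal L(\mathcal H)$.
- For an operator $\rho$ on $\mathcal L(\mathcal H)$, the trace $\operatorname{Tr}\rho$, the trace norm $\|\rho\|_1$ and the Hilbert–Schmidt norm $\|\rho\|_{\rm HS}$ are not normalized.
- A *register* $a$ is a copy of $\ell^2(\mathbb F_3)$, with shift $X_a$ and clock $Z_a$. Conjugation by a linear permutation $L$ of $\mathbb F_3^n$ sends $X^\xi Z^\zeta$ to $X^{L\xi}Z^{L^{-\top}\zeta}$.

### 2.1. Biunitaries and their channels

**Definition 2.1.** A unitary $R$ on $\mathcal H\otimes\mathcal V$ is *biunitary* if $\operatorname{tr}_{\mathcal H}(R(z\otimes1)R^*)=\operatorname{tr}(z)1$ for all $z\in\mathcal B(\mathcal H)$. Equivalently, its partial transpose is unitary. When $\mathcal H=\mathcal V$, the gate $\mathrm{SWAP}\cdot R$ is then called *dual-unitary*.

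A unitary on one factor controlled by a basis of the other is biunitary.

Let $R_{ik}$ denote $R$ acting on the $i$-th copy of $\mathcal H$ and the $k$-th copy of $\mathcal V$. We write $R^{m,n}$ for the product of the $R_{ik}$ over $0\le i<m$ and $0\le k<n$, where $R_{ik}$ is applied before $R_{i+1,k}$ and $R_{i,k+1}$. All such orderings give the same product. If $R$ is biunitary, then so is $R^{m,n}$, as one sees by tracing out the copies of $\mathcal H$ in turn.

Fix $m$ and put $\mathcal L=\mathcal L(\mathcal H^{\otimes m})$. Define an isometry $J\colon\mathcal L\to\mathcal L\otimes\mathcal L(\mathcal V)$ and a channel on $\mathcal B(\mathcal L)$ by
$$Jz=R^{m,1}(z\otimes1)(R^{m,1})^*,\qquad \mathcal T_R(\rho)=\operatorname{Tr}_{\mathcal L(\mathcal V)}(J\rho J^*).$$
Let $E_i$ be the projection on $\mathcal L$ given by the partial trace over the copies $0,\dots,i-1$ of $\mathcal H$.

**Lemma 2.2.** *Let $R$ be biunitary.*

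1. *$(E_i\otimes1)J=JE_i$, and hence $\mathcal T_R(E_i\rho)=E_i\mathcal T_R(\rho)$.*
2. *$\mathcal T_R$ is a contraction for both $\|\cdot\|_1$ and $\|\cdot\|_{\rm HS}$.*

*Proof.* The copy $0$ of $\mathcal H$ meets only the first gate. By biunitarity, tracing it out removes that gate. Induction on $i$ gives (1).

For (2), it suffices to show that the trace preserving completely positive map $\mathcal T_R$ is unital. Take orthonormal bases $(z_j)$ of $\mathcal L$ and $(w_k)$ of $\mathcal L(\mathcal V)$. By (1) with $i=m$, the products $(1\otimes w_k^*)\,Jz_j$ are orthonormal. By a dimension count they form a basis. Thus
$$\langle z,\mathcal T_R(1)z\rangle=\sum_{j,k}|\langle z\otimes w_k,Jz_j\rangle|^2=\sum_{j,k}|\langle z\otimes1,(1\otimes w_k^*)Jz_j\rangle|^2=\|z\|_2^2 .\qquad\square$$

### 2.2. Reduction to a rectangle

The next reduction is standard (cf. [BKP2]).

**Lemma 2.3.** *Let $U=\mathrm{SWAP}\cdot R$, let $O$ be supported on the sites $0,\dots,2r-1$, and suppose $\ell=t-|y|\ge2r+1$. There are $m,n\geq r$ with $\ell/2-1\le\min(m,n)\le\ell/2+r$ and an operator $O'$ on $\mathcal H^{\otimes r}\otimes\mathcal V^{\otimes r}$, unitarily conjugate to $O$, with the following property. The numbers $\lambda_k$ are the squared Schmidt coefficients of*
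$$R^{m,n}O'(R^{m,n})^*\in\mathcal L(\mathcal H^{\otimes m})\otimes\mathcal L(\mathcal V^{\otimes n}),$$
*where $O'$ acts on the first $r$ copies of $\mathcal H$ and of $\mathcal V$.*

*Proof.* Follow the tensor factors through the swaps. At time $t$, the $i$-th right mover is at the site $2i+t$ and the $k$-th left mover is at the site $2k+1-t$. The gate $R$ has acted on the pair $(i,k)$ exactly when $0\le k-i<t$. The gate $(i,k)$ precedes $(i-1,k)$ and $(i,k+1)$.

Put $i_0=\lceil(y-t)/2\rceil$ and $k_0=\lceil(y+t-1)/2\rceil$, so that $k_0-i_0\in\{t-1,t\}$. The sites $\ge y$ carry the right movers $i\ge i_0$ and the left movers $k\ge k_0$. The gates with $i_0\le i\le k<k_0$ have all acted, and they can be performed first. Every other gate that has acted involves only one side of the cut, so it does not affect the $\lambda_k$.

Among the former gates, those with $i\ge r$ or $k<0$ can be performed first, and they commute with $O$. What remains is the rectangle $i_0\le i<r$, $0\le k<k_0$, with its initial triangle $0\le k<i<r$ removed. Let $O'$ be the conjugate of $O$ by the inverse of this triangle. Relabel $i$ as $r-1-i$, and take $m=r-i_0$ and $n=k_0$. $\square$

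## 3. Separation by tensor powers

### 3.1. A Perron–Frobenius criterion

By the *entries* of an operator $W$ on $\mathcal H\otimes\mathcal V$ we mean the operators $(\omega\otimes\mathrm{id})(W)$ on $\mathcal V$, where $\omega$ runs over the linear functionals on $\mathcal B(\mathcal H)$. The entries of $R^{N,r}$ are the linear combinations of products of $N$ entries of $R^{1,r}$.

**Definition 3.1.** A biunitary $R$ is *separating* if for each $r\ge1$ there is $N$ such that every operator on $\mathcal V^{\otimes r}$ is an entry of $R^{N,r}$.

This is the faithfulness condition used in [Ki, Section 4], imposed for every $\mathcal V^{\otimes r}$. The conclusion below is the one drawn there from [EH]. We include a short proof for our case.

**Lemma 3.2.** *Let $R$ be separating, and define $\Theta_r(z)=\operatorname{tr}_{\mathcal H}\big(R^{1,r}(1\otimes z)(R^{1,r})^*\big)$ for $z\in\mathcal L(\mathcal V^{\otimes r})$. There are $C>0$ and $\mu<1$, depending on $r$, such that $\|\Theta_r^n(z)\|_2\le C\mu^n\|z\|_2$ for all $n$ and all traceless $z$.*

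*Proof.* The Kraus operators of $\Theta_r^N$ span the space of entries of $R^{N,r}$. For suitable $N$, the Choi matrix of $\Theta_r^N$ is therefore positive definite. Hence $\Theta_r^N=\varepsilon\operatorname{tr}(\cdot)1+(1-\varepsilon)\Theta'$ for some $\varepsilon\in(0,1)$ and some completely positive $\Theta'$. Both $\Theta_r$ and $\Theta'$ are unital and trace preserving, so they contract $\|\cdot\|_2$. $\square$

### 3.2. Example: the gate

Let $\mathcal H$ consist of four registers $a,b,e,e'$ and an idle factor $\mathbb C^{3^8}$, so that $\dim\mathcal H=3^{12}$. Write $\mathcal H=\mathcal H_{\rm dat}\otimes\mathcal H_{\rm aux}$, where $\mathcal H_{\rm dat}$ consists of $a$ and $b$. Let $\mathcal V$ consist of three registers $p,s,q$. Consider the permutations
$$\begin{aligned}
R^{(1)}&\colon\quad a\mapsto a+pb,&&p\mapsto p+e,\\
R^{(2)}&\colon\quad a\mapsto a+s,&&s\mapsto a-s,\\
R^{(3)}&\colon\quad b\mapsto b+qa,&&q\mapsto q+e',
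\end{aligned}\tag{3.3}$$
where the right-hand sides refer to the values before each gate. The first and third gates are modelled on duality transformations of Kennedy–Tasaki type [KT].

Each $R^{(j)}$ acts on $\mathcal H$ and one register of $\mathcal V$, and it is biunitary. Indeed, $R^{(1)}$ and $R^{(3)}$ are each a product of two controlled unitaries involving disjoint registers of $\mathcal H$. The gate $R^{(2)}$ sends $X_a^\xi Z_a^\zeta$ to $X_a^\xi Z_a^{-\zeta}X_s^\xi Z_s^{-\zeta}$.

For $g\in\mathrm U(\mathcal H)$ we obtain biunitaries
$$R^\circ=R^{(3)}R^{(2)}R^{(1)},\qquad R_g=R^\circ(g\otimes1).$$
Since $\dim\mathcal V^{\otimes4}=\dim\mathcal H$, we may identify these two spaces. This gives the dual-unitary gate
$$U_g=\mathrm{SWAP}\cdot R_g^{1,4}.$$

**Proposition 3.4.** *Put $\mathcal N=1\otimes\mathcal B(\mathcal H_{\rm aux})$. For almost every $g\in\mathrm U(\mathcal H)$, the following hold.*

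1. *$R_g$ is separating.*
2. *$g\mathcal Ng^*\cap\mathcal N=\mathbb C1$.*

*Proof.* A non-zero polynomial in the matrix entries of $g$ vanishes only on a null subset of $\mathrm U(\mathcal H)$. It therefore suffices to express each condition through the rank of a matrix depending polynomially on $g$, and to satisfy it for one matrix $g$, which need not be unitary.

Condition (2) says that $(z,z')\mapsto gz-z'g$ is injective on the pairs $z,z'\in\mathcal N$ with $z$ traceless. It holds for $g=\sum_j|j\rangle\langle j|\otimes A_j$ if $A_1=1$ and the unitaries $A_2,A_3$ have trivial joint commutant.

We turn to (1) and fix $r$. For invertible $g$, the operator $R_g^{1,r}$ has the same space of entries as
$$w(g)=R^\circ_{r-1}\,g\,R^\circ_{r-2}\,g\cdots g\,R^\circ_0 ,$$
where the subscript labels the copy of $\mathcal V$. We shall find a matrix $g$ for which the entries of $w(g)$ contain $1$ and generate $\mathcal B(\mathcal V^{\otimes r})$ as an algebra. For large $N$, the products of $N$ entries then span $\mathcal B(\mathcal V^{\otimes r})$, and this is a rank condition of the required kind.

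The matrix element of $R^\circ$ from $(a,b,e,e')$ to $(a',b',e,e')$ is
$$X_p^{e}X_s^{a'}X_q^{e'}\,[\,a+pb+s=a'\,]\,[\,b+qa'=b'\,],$$
where the brackets denote diagonal projections on $\mathcal V$. Taking linear combinations, we find the following entries of $R^\circ$.

- From $a'=b=b'=0$ we get $1$, $X_p$, $X_q$ and $Z_s$.
- From $a'=0$ and $b=b'=1$ we get $Z_pZ_s$.
- From $a'=1$ and $b=0$ we get $X_s$ and $X_sZ_q$.

Call the six non-scalar ones $z^1,\dots,z^6$. They are traceless and orthonormal, and they generate $\mathcal B(\mathcal V)$.

Let $v=(v_{\mu\nu})_{0\le\mu,\nu\le7}$ be the matrix with $v_{00}=v_{77}=1$, with $v_{\mu0}=v_{7\mu}=z^\mu$ for $1\le\mu\le6$, and with all other components zero. We claim that $v=\pi R^\circ\iota$ for some linear maps $\iota\colon\mathbb C^8\to\mathcal H$ and $\pi\colon\mathcal H\to\mathbb C^8$.

Write $v_{\mu\nu}=\sum_{j=1}^{81}\langle\xi_j|R^\circ|\zeta_{\mu\nu j}\rangle$, where $(\xi_j)$ is the standard basis of the four registers. Since $64\cdot81\le3^8$, the idle factor contains orthonormal vectors $\chi_{\mu\nu j}$. The claim holds with
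$$\iota|\nu\rangle=\sum_{\mu,j}\zeta_{\mu\nu j}\otimes\chi_{\mu\nu j},\qquad \pi^*|\mu\rangle=\sum_{\nu,j}\xi_j\otimes\chi_{\mu\nu j}.$$

Take $g=\iota\pi$. Then $\pi\,w(g)\,\iota$ is the product of $r$ copies of $v$, one on each copy of $\mathcal V$. Its components $(0,0)$, $(\mu,0)$ and $(7,0)$ are
$$1,\qquad z^\mu_{r-1},\qquad H=\sum_{k=0}^{r-2}\sum_{\mu=1}^6z^\mu_kz^\mu_{k+1}.$$
These generate everything, by an argument familiar from boundary control of spin chains [BBBG]. The algebra they generate contains all operators on the copy $r-1$. Suppose it contains all operators on the copies $\ge k+1$. Subtract from $H$ the terms supported there, multiply by $(z^\mu_{k+1})^*$, and take the partial trace over the copy $k+1$. These operations preserve the algebra, and the result is $z^\mu_k$. Descending induction on $k$ finishes the proof. $\square$

### 3.3. A free product acting on Pauli strings

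Let
$$f=\frac{1-x}{1+x}\in\mathbb F_3(x),\qquad\Omega=\mathbb F_3(x)^4,\qquad\Omega_m=(\mathbb F_3[x]/x^m)^4 .$$
The group $\Gamma=\langle\gamma_1\rangle*\langle\gamma_2\rangle\cong\mathbb Z/3*\mathbb Z/3$ acts on $\Omega$ and on $\Omega_m$ by
$$\begin{aligned}
\gamma_1(A,B,\alpha,\beta)&=(A+B,\ B,\ \alpha,\ \beta-\alpha),\\
\gamma_2(A,B,\alpha,\beta)&=(A,\ B+fA,\ \alpha+f\beta,\ \beta).
\end{aligned}\tag{3.5}$$
In any permutation representation we write $P_j=\frac13(1+\gamma_j+\gamma_j^2)$.

**Lemma 3.6.**

1. *On $\ell^2(\Omega\setminus\{0\})$ we have $\|P_2P_1\|^2\le8/9$.*
2. *Let $v,w\in\Omega_m$, and suppose that $v$ is not divisible by $x^{i+1}$. If $h\geq1$ and $2h<m-i$, then $\langle\delta_w,(P_1P_2P_1)^h\delta_v\rangle\le3(8/9)^h$.*

*Proof.* Call $\gamma\in\Gamma$ *elliptic* if it is conjugate into one of the two free factors. We use three facts.

First, suppose that $S\subset\Gamma$ and that $\gamma^{-1}\gamma'$ is elliptic for all $\gamma,\gamma'\in S$. Then $|S|\le3$. To see this, translate $S$ so that $1\in S$. A non-trivial elliptic element fixes exactly one vertex of the Bass–Serre tree, and the product of two such elements with different fixed vertices is not elliptic [Se, I.6.5]. So $S$ lies in one vertex stabilizer.

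Second, $\|P_2P_1\|^2=8/9$ in the regular representation. Indeed, $P_2P_1$ is one third of the off-diagonal block of the adjacency operator of the $3$-regular tree, and that operator has norm $2\sqrt2$ [Ke].

Third, the action (3.5) is the sum of two actions on planes, with coordinates $(A,B)$ and $(\beta,\alpha)$. On each plane,
$$\gamma_1=\begin{pmatrix}1&\pm1\\0&1\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}1&0\\f&1\end{pmatrix}.$$
A non-elliptic $\gamma$ is conjugate to $\prod_{j=1}^n\gamma_1^{k_j}\gamma_2^{l_j}$ with $n\ge1$ and all $k_j,l_j\ne0$. Its matrix trace on either plane is a polynomial in $f$ with leading term $\pm(\prod_jk_jl_j)f^n$. Thus $\det(\gamma-1)$, which is $2$ minus this trace, is a polynomial in $f$ of degree exactly $n$. Since $f-1=x/(1+x)$, this determinant is non-zero and vanishes to order at most $n$ at $x=0$.

We prove (1). By the third fact, the stabilizer of a non-zero vector of $\Omega$ consists of elliptic elements. By the first, it is finite. So $\ell^2(\Omega\setminus\{0\})$ is contained in a multiple of the regular representation, and the second fact applies.

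We prove (2). Expand $(P_1P_2P_1)^h$ as a probability measure on $\Gamma$. It is supported on words with at most $h$ syllables from $\langle\gamma_2\rangle$. By the second fact, each of its atoms is at most $(8/9)^h$. Let $S$ be the set of elements of its support that send $v$ to $w$, and let $\gamma\in S^{-1}S$.

In one of the two planes, the component of $v$ is $x^{i'}v_0$, where $i'\le i$ and $v_0$ has an invertible coordinate. Since $\gamma$ fixes $v$, we have $(\gamma-1)v_0\equiv0$ modulo $x^{m-i}$. Multiplying by the adjugate matrix shows that $x^{m-i}$ divides $\det(\gamma-1)$. But $\gamma$ has at most $2h<m-i$ syllables from $\langle\gamma_2\rangle$, so it is elliptic by the third fact. Hence $|S|\le3$. $\square$

## 4. Linear growth of operator entanglement

We first prove a contraction estimate whose rate does not depend on the width $m$.

**Theorem 4.1.** *Suppose that $g$ satisfies Proposition 3.4 (2), and put $\mathcal T=\mathcal T_{R_g}$. There is $\kappa\in(0,1)$, depending only on $g$, with the following property. Let $i\geq 0$, $h\ge1$ and $2h<m-i$. If $\rho\in\mathcal B(\mathcal L)$ satisfies $\rho=(E_i-E_{i+1})\rho$ and $\|\rho\|_1\le1$, then*
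$$\|\mathcal T^2\rho\|_{\rm HS}^2\le(1-\kappa)\|\rho\|_{\rm HS}^2+3(80/81)^h .$$

*Proof.* Write $\eta=3(80/81)^h$. The proof has four steps.

**Step 1.** We factor the channel. Let $W_j=(R^{(j)})^{m,1}$, and let $J_j$ and $\mathcal T_j$ be the isometry and the channel of $R^{(j)}$. Reordering commuting gates gives $R_g^{m,1}=W_3W_2W_1g^{\otimes m}$. Hence
$$\mathcal T=\mathcal C\mathcal G,\qquad\mathcal C=\mathcal T_3\mathcal T_2\mathcal T_1,\qquad\mathcal G(\rho)=G\rho G^*,\quad G=\widehat{g^{\otimes m}} .$$

Let $E_i'$ be $E_i$ followed by the partial trace over the $i$-th copy of $\mathcal H_{\rm dat}$. Put
$$F=E_i-E_i',\qquad F'=E_i'-E_{i+1}.$$
These are mutually orthogonal projections.

The gate $R^{(1)}$ is a biunitary on $\mathcal H_{\rm dat}$ and $p$, followed by a unitary on $\mathcal H_{\rm aux}$ and $p$. The same holds for $R^{(3)}$ with $q$ in place of $p$, and $R^{(2)}$ does not involve $\mathcal H_{\rm aux}$. In each case, for $z\in\mathcal B(\mathcal H)$,
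$$\operatorname{tr}_{\mathcal H_{\rm dat}}\big(R^{(j)}(z\otimes1)R^{(j)*}\big)=R^{(j)}\big(\operatorname{tr}_{\mathcal H_{\rm dat}}(z)\otimes1\big)R^{(j)*}.$$
Together with Lemma 2.2 (1), this gives $(E_i'\otimes1)J_j=J_jE_i'$. Thus each $\mathcal T_j$ commutes with left multiplication by $F$ and by $F'$.

**Step 2.** We extract two symmetries. Let $K_1$ apply $a\mapsto a+b$ to every copy of $\mathcal H$, and let $K_3$ apply $b\mapsto b+a$ to every copy. By (3.3),
$$X_p^*W_1X_p=K_1W_1=W_1K_1 .$$
It follows that $(\hat K_1\otimes1)J_1=J_1\hat K_1=(1\otimes\hat X_p^{\,*})J_1$. A unitary on $\mathcal L(\mathcal V)$ does not affect the partial trace. So $\mathcal T_1$ is unchanged when we compose it, on either side, with conjugation by $\hat K_1$. Likewise, $\mathcal T_3$ absorbs conjugation by $\hat K_3$.

Let $\mathcal S_j$ be the average of the conjugations by $1,\hat K_j,\hat K_j^2$, for $j=1,3$. We have shown that
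$$\mathcal C=\mathcal T_3\,\mathcal M\,\mathcal T_1,\qquad\mathcal M=\mathcal S_3\mathcal T_2\mathcal S_1.\tag{4.2}$$

**Step 3.** We estimate the middle factor.

**Claim 4.3.** *If $\rho=F\rho$ and $\|\rho\|_1\le1$, then $\|\mathcal M\rho\|_{\rm HS}^2\le\frac9{10}\|\rho\|_{\rm HS}^2+\eta$.*

Identify $\Omega_m$ with the set of vectors in $\Omega$ whose coordinates are polynomials of degree less than $m$. To $v=(A,B,\alpha,\beta)$, with $A=\sum_jA_jx^j$ and so on, attach the Pauli string
$$\bigotimes_{j=0}^{m-1}X_a^{A_j}X_b^{B_j}Z_a^{\alpha_j}Z_b^{\beta_j}.$$
This identifies $\mathcal L$ with $\ell^2(\Omega_m)\otimes\mathcal L(\mathcal H_{\rm aux}^{\otimes m})$. We write $\rho_{v,w}$ for the corresponding blocks of $\rho$. The unitary $\hat K_1$ permutes the labels by $\gamma_1$, and $\hat K_3$ permutes them by
$$\gamma_3(A,B,\alpha,\beta)=(A,\ B+A,\ \alpha-\beta,\ \beta).$$

Next we compute $J_2$. Let $X_s^{u_j}Z_s^{u_j'}$ be the Pauli operator on $s$ just before the $j$-th gate, so that $u_0=u_0'=0$. The $j$-th gate acts on the exponents by
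$$(A_j,u_j)\mapsto(A_j+u_j,\ A_j-u_j),\qquad(\alpha_j,u'_j)\mapsto(-\alpha_j-u'_j,\ u'_j-\alpha_j).$$
Solving these recursions in power series, we see that $J_2$ changes the label $v$ to $\sigma v$ modulo $x^m$, where
$$\sigma(A,B,\alpha,\beta)=(fA,\ B,\ -f^{-1}\alpha,\ \beta).$$
It leaves on $s$ the Pauli operator with exponents $u(v):=(u_m,u_m')$, which depend linearly on $v$. Thus $\mathcal T_2$ erases the block $(v,w)$ if $u(v-w)\ne0$. Otherwise it moves this block to $(\sigma v,\sigma w)$ modulo $x^m$.

If $u(\delta)=0$, then continuing the recursions with zero input produces zero output. In that case $\sigma\delta$, computed in $\Omega$, already has degree less than $m$, and no truncation occurs. Finally, note that $\sigma^{-1}\gamma_3\sigma=\gamma_2$ on both $\Omega$ and $\Omega_m$.

The map $\mathcal M$ preserves the splitting into diagonal and off-diagonal blocks, so we treat these separately.

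*Off-diagonal blocks.* For $0\ne\delta\in\Omega_m$, put
$$\phi_\rho(\delta)=\Big(\sum_{v-w=\delta}\|\rho_{v,w}\|_{\rm HS}^2\Big)^{1/2},$$
and extend $\phi_\rho$ by zero to $\Omega\setminus\{0\}$. Let $P_3$ be the average over $\langle\gamma_3\rangle$. The triangle inequality gives $\phi_{\mathcal S_j\rho}\le P_j\phi_\rho$ pointwise. Since no truncation occurs for the differences of surviving blocks, we also have $\phi_{\mathcal T_2\rho}\le\phi_\rho\circ\sigma^{-1}$ on $\Omega\setminus\{0\}$. Hence
$$\phi_{\mathcal M\rho}\le P_3\sigma P_1\phi_\rho=\sigma P_2P_1\phi_\rho .$$
By Lemma 3.6 (1), $\|\phi_{\mathcal M\rho}\|^2\le\frac89\|\phi_\rho\|^2$.

*Diagonal blocks.* Put $\psi_\rho(v)=\|\rho_{v,v}\|_{\rm HS}$ for $v\in\Omega_m$. In the same way, $\psi_{\mathcal M\rho}\le\sigma P_2P_1\psi_\rho$, this time on $\Omega_m$. We have
$$\sum_v\psi_\rho(v)\le\sum_v\|\rho_{v,v}\|_1\le\|\rho\|_1\le1 .$$
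Since $\rho=F\rho$, the function $\psi_\rho$ vanishes on the labels divisible by $x^{i+1}$.

The positive operator $Q=P_1P_2P_1$ satisfies $Q\le\frac9{10}+(\frac{10}9)^hQ^h$ by functional calculus. Lemma 3.6 (2) now gives
$$\|\psi_{\mathcal M\rho}\|^2\le\langle\psi_\rho,Q\psi_\rho\rangle\le\tfrac9{10}\|\psi_\rho\|^2+3\big(\tfrac{10}9\big)^h\big(\tfrac89\big)^h=\tfrac9{10}\|\psi_\rho\|^2+\eta .$$
Adding the two estimates proves Claim 4.3.

**Step 4.** We remove the assumption $\rho=F\rho$. Suppose that $\rho=(F+F')\rho$ and $\|\rho\|_1\le1$. By Step 1, $\mathcal C(F\rho)$ and $\mathcal C(F'\rho)$ are orthogonal. Apply Claim 4.3 to $\mathcal T_1(F\rho)$, and use (4.2) and Lemma 2.2 (2). This yields
$$\|\mathcal C\rho\|_{\rm HS}^2\le\|F'\rho\|_{\rm HS}^2+\tfrac9{10}\|F\rho\|_{\rm HS}^2+\eta.\tag{4.4}$$

The range of $F'$ consists of the operators that are trivial on the copies $<i$ and whose $i$-th tensor factor lies in the traceless part of $\mathcal N$. So $\vartheta=\|F'GF'\|$ is a one-site quantity, independent of $m$ and $i$. By Proposition 3.4 (2), $\vartheta<1$. Put
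$$\varepsilon=(1-\vartheta)/2,\qquad\rho_1=\mathcal G\rho,\qquad\rho_2=\mathcal G\mathcal C\rho_1 .$$
Then $\mathcal T^2\rho=\mathcal C\rho_2$, and (4.4) applies to both $\rho_1$ and $\rho_2$.

Suppose first that $\|F\rho_1\|_{\rm HS}\ge\varepsilon\|\rho\|_{\rm HS}$. Then (4.4) for $\rho_1$ gives the assertion with $\kappa=\varepsilon^2/10$.

Otherwise, write $\mathcal C\rho_1=F'\mathcal C\rho_1+\mathcal C(F\rho_1)$. This gives
$$\|F'\rho_2\|_{\rm HS}\le\vartheta\|\rho\|_{\rm HS}+\|F\rho_1\|_{\rm HS}\le(1-\varepsilon)\|\rho\|_{\rm HS}.$$
Now (4.4) for $\rho_2$ shows that
$$\|\mathcal T^2\rho\|_{\rm HS}^2\le\Big(\tfrac9{10}+\tfrac1{10}(1-\varepsilon)^2\Big)\|\rho\|_{\rm HS}^2+\eta\le(1-\kappa)\|\rho\|_{\rm HS}^2+\eta .\qquad\square$$

Theorem 4.1 is useful only when $m-i$ is large. The Perron–Frobenius estimate in the other direction shows that this case carries almost all of the weight.

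**Theorem 4.5.** *Suppose that $g$ satisfies both conclusions of Proposition 3.4, and let $U=U_g$. There is $c>0$, and for each $r$ there are $c_r,C_r>0$, such that*
$$\sum_{k\le e^{c\ell}}\lambda_k\le C_re^{-c_r\ell}$$
*for all normalized traceless $O$ supported on the sites $0,\dots,2r-1$ and all $t,y$ with $\ell=t-|y|\ge0$.*

*Proof.* By enlarging $C_r$, we may assume that $\ell\ge4r+10$. Apply Lemma 2.3 to $R=R_g^{1,4}$. Then $m,n\ge\ell/2-1$, and the $\lambda_k$ are the eigenvalues of
$$\rho=\mathcal T^{4(n-r)}\rho_0 .$$
Here $\rho_0$ is the reduced density operator on $\mathcal L$ of the unit vector
$$\xi=R_g^{m,4r}\,O'\,(R_g^{m,4r})^*\in\mathcal L\otimes\mathcal L(\mathcal V^{\otimes4r}).$$
Put $i_1=\lfloor m/2\rfloor\ge r$ and $h=\lfloor m/4\rfloor\geq1$. We estimate $E_{i_1}\rho$ and $(1-E_{i_1})\rho$ separately.

Let $z\in\mathcal L(\mathcal V^{\otimes4r})$ be the partial trace of $R_g^{r,4r}O'(R_g^{r,4r})^*$ over $\mathcal H^{\otimes r}$. It is traceless, and $\|z\|_2\le1$. Perform the rectangle one copy of $\mathcal H$ at a time. This shows that $(E_{i_1}\otimes1)\xi$ is a unitary conjugate of $1\otimes\Theta_{4r}^{\,i_1-r}(z)$. By Lemma 2.2 (1) and Lemma 3.2,
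$$\|E_{i_1}\rho\|_1\le\operatorname{Tr}(E_{i_1}\rho)^{1/2}=\operatorname{Tr}(E_{i_1}\rho_0)^{1/2}=\|\Theta_{4r}^{\,i_1-r}(z)\|_2\le C\mu^{i_1-r},\tag{4.6}$$
where $C$ and $\mu<1$ depend on $r$.

For $i<i_1$, we have $2h<m-i$. Iterating Theorem 4.1, starting from $(E_i-E_{i+1})\rho_0$, gives
$$\|(E_i-E_{i+1})\rho\|_{\rm HS}^2\le(1-\kappa)^{2(n-r)}\|(E_i-E_{i+1})\rho_0\|_{\rm HS}^2+3\kappa^{-1}(80/81)^h .$$
Sum over $i<i_1$ and use $\|\rho_0\|_{\rm HS}\le1$. We get
$$\|(1-E_{i_1})\rho\|_{\rm HS}^2\le(1-\kappa)^{2(n-r)}+3m\kappa^{-1}(80/81)^{\lfloor m/4\rfloor}\le C'_re^{-3c\ell},\tag{4.7}$$
where $c>0$ depends only on $\kappa$.

Finally, let $P$ be a projection on $\mathcal L$ of rank at most $e^{c\ell}$. Then
$$\operatorname{Tr}(P\rho)\le e^{c\ell/2}\|(1-E_{i_1})\rho\|_{\rm HS}+\|E_{i_1}\rho\|_1 .$$
By (4.6) and (4.7), both terms are exponentially small in $\ell$. Take $P$ to be the projection onto the leading eigenvectors of $\rho$. $\square$

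## 5. Variants and applications

### 5.1. Entropies and matrix product approximations

**Corollary 5.1.** *In the setting of Theorem 4.5, the following hold.*

1. *Every Rényi entropy $S_\alpha$ of $(\lambda_k)_k$, for $0\le\alpha\le\infty$, satisfies*
$$c_r\ell-\log C_r\le S_\alpha\le(\ell+2r)\log d$$
*when $\ell\ge2r+1$.*
2. *The von Neumann entropy satisfies $S_1\ge(1-C_re^{-c_r\ell})\,c\ell$.*
3. *If $\tilde O$ has Schmidt rank at most $e^{c\ell}$ at the cut $y$, then $|\operatorname{tr}(\tilde O^*O(t))|^2\le C_re^{-c_r\ell}\|\tilde O\|_2^2$.*

*Proof.* The lower bound in (1) follows from $S_\alpha\ge-\log\lambda_1$. By Lemma 2.3, the Schmidt rank is at most $d^{2\min(m,n)}$, which gives the upper bound. Since $\lambda_k\le1/k$, we have $S_1\ge\sum_{k>e^{c\ell}}\lambda_k\log k$, which gives (2). Statement (3) is the Eckart–Young theorem combined with Theorem 4.5. $\square$

Every local operator has an even translate supported on the sites $0,\dots,2r-1$ for some $r$, so these bounds cover all traceless local operators. This completes the proof of Theorem 1.1.

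Statement (3) applies to every matrix product operator of bond dimension at most $e^{c\ell}$, and to every linear combination of at most $e^{c\ell}$ Pauli strings. Such operators have exponentially small overlap with $O(t)$.

### 5.2. Generic gates

**Theorem 5.2.** *Let $d=3^{12}$, and let $c$ be as in Theorem 4.5. For each $r$ there is $\ell_r$ such that the following holds for almost every $U\in\mathrm U(d^2)$. For every non-zero traceless $O$ supported on the sites $0,\dots,2r-1$ and all $t,y$ with $t-|y|\ge\ell_r$, the Schmidt rank of $O(t)$ at the cut $y$ exceeds $e^{c(t-|y|)}$.*

*Proof.* Choose $\ell_r$ such that $C_re^{-c_r\ell_r}<1$. Fix $t$ and $y$ with $t-|y|\ge\ell_r$. Define $O(t)$ for every $U\in\mathrm{GL}_{d^2}(\mathbb C)$ by using inverses in place of adjoints. Its coefficient matrix at the cut is regular in $U$ and linear in $O$.

Let $\mathbb P$ be the projective space of the traceless operators on the given sites. The pairs $(U,[O])$ for which the rank is at most $e^{c(t-|y|)}$ form a Zariski closed subset of $\mathrm{GL}_{d^2}(\mathbb C)\times\mathbb P$. Since $\mathbb P$ is complete, the image of this subset in $\mathrm{GL}_{d^2}(\mathbb C)$ is closed. By Theorem 4.5, the image does not contain $U_g$. It therefore meets $\mathrm U(d^2)$ in a null set. Take the union over the countably many triples $(r,t,y)$. $\square$

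**Remark 5.3.** The polynomials in the proof of Proposition 3.4 can be taken to have rational coefficients, because $R^\circ$ is a permutation matrix. Hence Theorem 4.5 holds for every unitary $g$ whose matrix entries are algebraically independent over $\mathbb Q$. The same $g$ is used at all sites and at all times, so no disorder average is involved.
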